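# Strategy Complexity of Stochastic Games against a Stationary Opponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finite zero-sum stochastic games in which Minimizer uses a stationary strategy that Maximizer does not know. This model arises from robust Markov decision processes. Two memory modes were known to suffice for Blackwell $\varepsilon$-optimality in a subclass of the absorbing games. We determine whether finite memory suffices in all finite games.

The main result is that it does not. For every $K$ there is a game with $3K+3$ states and value $1$ in which no finite-memory strategy, even a randomized one, secures more than $1/(K+1)$ against stationary opponents as the discount rate vanishes.

This lower bound is tight in two respects. Finite memory suffices in every game if the time needed to approach the value may depend on the opponent. Finite memory plus a step counter suffices in every game, with one time bound for all stationary opponents.

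## 1 Introduction

This paper concerns the memory needed to play finite 2-player zero-sum stochastic games over a long horizon. We first describe the background and the results. Section 2 contains the formal definitions.

Shapley (1953) showed that both players have optimal stationary strategies when payoffs are discounted. The discounted values $v_\lambda$ converge to a limit $v$ as the discount rate $\lambda$ tends to $0$ (Bewley and Kohlberg 1976). Mertens and Neyman (1981) constructed a single strategy that secures $v-\varepsilon$ for all small discount rates and all long horizons. Their strategy uses an unbounded counter.

Some infinite memory is unavoidable. In the Big Match (Blackwell and Ferguson 1968), neither finite memory alone nor a step counter alone secures anything against an unrestricted opponent. A step counter plus two private memory modes suffices there, and a step counter plus three modes suffices in every absorbing game (Hansen, Ibsen-Jensen and Neyman 2023, 2021). For general games, Hansen, Ibsen-Jensen and Neyman (2025) need $O(\log n)$ modes in the first $n$ stages, and they ask whether a step counter plus finitely many modes is enough.

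### Stationary Opponents

In a robust Markov decision process, the opponent stands for unknown parameters of the environment (Iyengar 2005; Wiesemann, Kuhn and Rustem 2013). Such parameters are fixed once and do not react to the play. This corresponds to a stochastic game in which Minimizer is confined to stationary strategies.

Grand-Clément and Vieille (2025) studied how far this restriction simplifies Maximizer's task. Their criterion is *Blackwell $\varepsilon$-optimality*: one strategy must be $\varepsilon$-optimal against every stationary opponent for all sufficiently small discount rates.

**Proposition 1** (Grand-Clément and Vieille 2025). *In product absorbing games, a class that contains the Big Match, Maximizer has Blackwell $\varepsilon$-optimal strategies against stationary opponents that use two memory modes and no step counter.*

They also showed that a step counter alone is insufficient, and that in some absorbing games a good strategy must react to the opponent's actions. All these games have a single non-absorbing state. For general games, the following questions were left unanswered.

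**Q1.** Does every finite game admit Blackwell $\varepsilon$-optimal finite-memory strategies against stationary opponents?

**Q2.** Does finite memory at least secure $v-\varepsilon$ in the limit against each stationary opponent?

**Q3.** Does a step counter plus finite memory suffice for Blackwell $\varepsilon$-optimality? This is the question of Hansen, Ibsen-Jensen and Neyman in the case of stationary opponents.

### Our Contribution

We answer all three questions; see Table 1.

| Criterion | Earlier upper bounds | All finite games |
|---|---|---|
| Blackwell, no step counter | 2 modes in product absorbing games | no finite memory suffices [Theorem 3] |
| Limit average, no step counter | 2 modes in product absorbing games | finite memory [Theorem 9] |
| Blackwell, with step counter | 3 modes in absorbing games; $O(\log n)$ modes in all games | finite memory [Theorem 12] |

*Table 1: Maximizer's memory against stationary opponents. The earlier bounds in the last row hold against arbitrary opponents.*

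One might expect a positive answer to Q1. A stationary opponent is described by finitely many numbers, and a finite automaton can estimate them to any fixed precision. However, the right reply can depend on how two very small probabilities compare on a logarithmic scale.

**Main Lower-Bound result (Q1)** (Theorem 3). *For every $K\ge1$ there is a game with $3K+3$ states, deterministic transitions, payoffs in $\{0,1\}$ and value $1$, in which every finite-memory strategy $\sigma$ satisfies*
$$\limsup_{\lambda\to0}\ \inf_{\pi\text{ stationary}}\gamma_\lambda(\sigma,\pi)\le\frac1{K+1}.$$

The proof shares its use of nesting and delays with the lower bound of Kiefer, Mayr, Shirmohammadi and Totzke (2022) for countable reachability games. They nest a subgame into every round of a Big Match. Minimizer inserts delays so long that only the limit behavior of Maximizer's strategy matters, and a case distinction on this limit selects her counter-strategy.

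Their delays use infinitely many states and infinite branching. Here a stationary Minimizer in a finite game creates the delays by playing certain actions rarely. The nesting then forces Maximizer to choose between delays whose lengths he cannot compare. They use induction on the number of memory modes, whereas we use a lemma on perturbed matrices.

The lower bound disappears if either restriction on Maximizer is relaxed.

**First Upper-Bound result (Q2)** (Theorem 9). *In every finite game, some finite-memory strategy obtains a limit-average payoff of at least $v-\varepsilon$ against every stationary opponent.*

**Second Upper-Bound result (Q3)** (Theorem 12). *In every finite game, some strategy with a step counter plus finite memory obtains at least $v-\varepsilon$ against every stationary opponent, at all horizons beyond a bound that does not depend on the opponent.*

## 2 Preliminaries and Notations

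For a real number $D$ we write $D^+=\max(D,0)$ and $D^-=\max(-D,0)$. Functions of actions are extended linearly to mixed actions.

### Stochastic Games

A *game* has a finite set $S$ of states and, at each state $s$, finite action sets $A(s)$ for Maximizer and $B(s)$ for Minimizer. At stage $t=0,1,\dots$ the players simultaneously choose $a_t\in A(s_t)$ and $b_t\in B(s_t)$. Maximizer receives $g_t=g(s_t,a_t,b_t)\in[0,1]$, and $s_{t+1}$ is drawn from $p(\cdot\mid s_t,a_t,b_t)$. Past states and actions are observed.

For an initial state $s$ and strategies $\sigma$ of Maximizer and $\pi$ of Minimizer, let
$$\gamma_\lambda=\mathbb E\sum_{t\ge0}\lambda(1-\lambda)^tg_t,\qquad \bar\gamma_n=\mathbb E\,\frac1n\sum_{t<n}g_t,\qquad \gamma_\infty=\mathbb E\liminf_{n\to\infty}\frac1n\sum_{t<n}g_t .$$
The value for $\gamma_\lambda$ is $v_\lambda(s)$, and $v=\lim_{\lambda\to0}v_\lambda$.

A strategy $\pi$ is *stationary* if it plays a fixed mixed action $\pi_s$ at each state $s$. Let $\Pi$ be the set of stationary Minimizer strategies. Restricting Minimizer to $\Pi$ does not change $v_\lambda$.

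### Optimality against Stationary Opponents

A Maximizer strategy $\sigma$ is

- *pointwise $\varepsilon$-optimal* if $\gamma_\infty(s,\sigma,\pi)\ge v(s)-\varepsilon$ for all $s$ and $\pi\in\Pi$;
- *Blackwell $\varepsilon$-optimal* if there is $\lambda_0>0$ with $\gamma_\lambda(s,\sigma,\pi)\ge v_\lambda(s)-\varepsilon$ for all $\lambda<\lambda_0$, $s$ and $\pi\in\Pi$;
- *uniformly $\varepsilon$-optimal* if there is $n_0$ with $\bar\gamma_n(s,\sigma,\pi)\ge v(s)-\varepsilon$ for all $n\ge n_0$, $s$ and $\pi\in\Pi$.

Since $\gamma_\lambda=\sum_{n\ge1}n\lambda^2(1-\lambda)^{n-1}\bar\gamma_n$, a uniformly $\varepsilon$-optimal strategy is Blackwell $2\varepsilon$-optimal.

### Memory-based Strategies

A *finite-memory strategy* has a finite set of modes. The initial mode may be random and may depend on the initial state. The mixed action is a function of the current state and mode. The next mode is drawn from a distribution that depends on the current mode and on $(s_t,a_t,b_t,s_{t+1})$. In a strategy with a *step counter plus finite memory*, both functions may also depend on $t$.

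## 3 Guessing States

Our counterexample is built from one kind of state. For $n=2$ it is the Hide-or-Run game of Everett (1957). Similar number-guessing games were used by Hansen, Koucký and Miltersen (2009).

**Definition 1.** In a *guessing state of order $n\ge2$*, one player is the *guesser* and the other the *hider*. Each picks a number in $\{0,\dots,n-1\}$.

- If the numbers agree, the play *leaves* to a designated successor. If both are $n-1$, this is a *safe exit*.
- If the hider's number is the guess plus one, the guesser is *caught*.
- Otherwise the state is repeated.

In a *trap*, Maximizer guesses, the payoff is $0$, and capture leads to an absorbing state $\mathrm{lose}$ with payoff $0$. In a *haven*, Minimizer guesses, the payoff is $1$, and capture leads to an absorbing state $\mathrm{win}$ with payoff $1$.

For $0<u\le1/2$, the mixed action $\mathrm{hide}_u$ gives the number $j$ a probability proportional to $u^j$. The mixed action $\mathrm{guess}_u$ gives it a probability proportional to $u^{n-1-j}$.

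**Lemma 2.** *Consider a guessing state of order $n$.*

1. *If the guesser always plays $\mathrm{guess}_u$, then, against any hider, a visit ends in capture with probability at most $u$ and has expected length at most $2u^{1-n}$.*
2. *If the hider plays $\mathrm{hide}_u$, then every guess leaves with positive probability. A guess below $n-1$ is caught with $u$ times its probability of leaving. The guess $n-1$ leaves with probability at most $u^{n-1}$.*

*Proof.* Against any hidden number, $\mathrm{guess}_u$ leaves with probability at least $u^{n-1}/2$, and it is caught with at most $u$ times its probability of leaving. Summing over the stages of a visit gives item 1. Item 2 is immediate from the definition. ∎

## 4 No Finite-Memory Strategies for Blackwell Optimality

Fix $K\ge1$ and numbers $\frac12<\alpha_0<\dots<\alpha_K<1$. Choose integers $k,m_i,n_i\ge2$ such that
$$\alpha_{i-1}<1-\frac k{n_i}<\frac k{m_i}-1<\alpha_i\qquad(1\le i\le K).\tag{1}$$
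To do so, prescribe rational values for the two middle terms and choose $k$ to clear all denominators. For $K=1$ one can take $(\alpha_0,\alpha_1)=(\frac59,\frac79)$ and $(k,m_1,n_1)=(5,3,12)$. It follows from (1) that
$$m_i<n_i\qquad\text{and}\qquad \frac1{m_i}+\frac1{n_i}>\frac2k.\tag{2}$$

**Definition 2** (Nested game $\mathcal G_K$). The states are $\mathrm{win}$, $\mathrm{lose}$, a haven $h$ of order $k$ and, for $1\le i\le K$, a *fork* $o_i$, a trap $t_i$ of order $m_i$ and a trap $t_i'$ of order $n_i$. Put $o_{K+1}=h$. At $o_i$ the payoff is $0$ and the next state is as follows.

| | $b=0$ | $b=1$ |
|---|---|---|
| $a=0$ | $o_{i+1}$ | $t_i'$ |
| $a=1$ | $t_i$ | $o_{i+1}$ |

The successor of $t_i$ is $o_i$, that of $t_i'$ is $o_{i+1}$, and that of $h$ is $o_1$. The initial state is $o_1$. A *round* begins at stage $0$ and each time the play moves from $h$ to $o_1$.

Thus a fork is a guessing state of order $2$ in which one trap is nested into every repetition and another trap replaces the capture.

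**Theorem 3.** *The game $\mathcal G_K$ has the following properties.*

1. *$v(o_1)=1$.*
2. *Every finite-memory Maximizer strategy $\sigma$ satisfies*
$$\limsup_{\lambda\to0}\inf_{\pi\in\Pi}\gamma_\lambda(o_1,\sigma,\pi)\le\frac1{K+1},\qquad \limsup_{n\to\infty}\inf_{\pi\in\Pi}\bar\gamma_n(o_1,\sigma,\pi)\le\frac1{K+1}.$$

*In particular, for $\varepsilon<K/(K+1)$ no finite-memory strategy is Blackwell or uniformly $\varepsilon$-optimal.*

*Proof of item 1.* Let $\lambda$ be small. Maximizer plays $\mathrm{guess}_u$ with $u=\lambda^{1/n}$ in each trap of order $n$, and $\mathrm{hide}_u$ with $u=\lambda^{1/k}$ in the haven. At $o_i$ he plays $0$ with probability $z_i=\lambda^{(1/m_i-1/n_i)/2}$.

Fix any Minimizer strategy, and stop the play with probability $\lambda$ at each stage. Call it a *success* if the play reaches $\mathrm{win}$ or is stopped at $h$, and a *failure* otherwise. Then $\gamma_\lambda$ is the probability of success.

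By Lemma 2(2), at each stage in $h$ the probability of success is at least $\lambda^{1/k}$ times the probability of leaving. Success occurs at most once, so the expected number of rounds is at most $1+\lambda^{-1/k}$.

By Lemma 2(1), a visit to a trap of order $n$ causes failure with probability at most $3\lambda^{1/n}$. Within one round, the expected numbers of visits to $o_i$ and to $t_i$ are at most $1/z_i$. Minimizer plays $1$ at $o_i$ at most once per round, so $t_i'$ is entered with probability at most $z_i$. Hence a round causes failure with probability at most
$$\sum_i\Big(\frac{\lambda+3\lambda^{1/m_i}}{z_i}+3z_i\lambda^{1/n_i}\Big)\le7\sum_i\lambda^{(1/m_i+1/n_i)/2}.$$
By (2), this is $o(\lambda^{1/k})$. Therefore $v_\lambda(o_1)\to1$. ∎

Towards item 2, we define $K+1$ families of stationary Minimizer strategies. By (1), there is $\zeta>0$ such that
$$m_i(1+\alpha_j)\ge k+3\zeta\quad(i\le j),\qquad n_i(1-\alpha_j)\ge k+3\zeta\quad(i>j).\tag{3}$$

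**Definition 3.** Let $0\le j\le K$, let $r>0$ be small, and put $y=r^{\alpha_j}$ and $w=r^{1+\zeta/k}$. The strategy $\pi_{j,r}$ plays action $1$ with probability $y$ at each fork. It plays $\mathrm{hide}_{ry}$ at each $t_i$, $\mathrm{hide}_{r/y}$ at each $t_i'$, and $\mathrm{guess}_w$ at $h$. The *$j$-slow* traps are the $t_i$ with $i\le j$ and the $t_i'$ with $i>j$.

For every $j$ we have $r=o(y)$, $y^2=o(r)$ and $w=o(r)$ as $r\to0$.

Intuitively, to survive for much more than $1/r$ rounds, Maximizer must rely on safe exits from $t_i$ or from $t_i'$, for every $i$. Against $\pi_{j,r}$, safe exits from the $j$-slow traps take too long. So he needs to know $j$, and we show that he cannot find it out in time.

Fix a finite-memory strategy $\sigma$ and a constant $c\in(0,1)$. For the analysis we add two kinds of independent coin tosses, which do not affect the play.

- In a trap where Minimizer plays $\mathrm{hide}_u$, each safe exit is *marked* with probability $u$.
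- At the beginning of each round, an *alarm* rings with probability $cr$. Only the first alarm matters.

Let $E_\ell$ be the event that the alarm rings and that no exit from an $\ell$-slow trap was marked before it. No round begins after absorption, so $E_\ell$ implies that the play was not absorbed before the alarm.

**Lemma 4.** *For every $\ell$, the limit $p_\ell=\lim_{r\to0}\mathbb P_{\sigma,\pi_{j,r}}(E_\ell)$ exists and does not depend on $j$.*

*Proof.* Kill the play at absorption and at each marked exit from an $\ell$-slow trap. All matrices below are indexed by the modes of $\sigma$. We use repeatedly that a rational function that is bounded on some interval $(0,u_0)$ is analytic at $0$.

Call a matrix depending on $(j,r)$ *regular* if it equals $M_0+yM_1+rM_2+o(r)$, where $M_0,M_1,M_2$ depend on neither $j$ nor $r$. Products of regular matrices are regular, because $y^2=o(r)$. We show that the transition matrix of one round is regular.

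*Guessing states.* Let $T(u)[\mathsf m,\mathsf m']$ be the probability that a visit to $t_i$ against $\mathrm{hide}_u$, begun in mode $\mathsf m$, leaves in mode $\mathsf m'$ without being killed. Then $T(u)=(I-V(u))^{-1}V'(u)$, where $V(u)$ and $V'(u)$ are the one-stage matrices for staying and for leaving alive. Both are rational in $u$, and the row sums of $V(u)$ are below $1$. So $T$ is rational and substochastic, and
$$T(u)=T_0+uT_1+O(u^2)$$
with $T_0$ substochastic. Likewise $t_i'$ has a matrix $T'(u)=T'_0+uT'_1+O(u^2)$. The matrix of the haven is a constant plus $O(w)$, and is therefore regular.

*Forks.* Let $O_{ab}[\mathsf m,\mathsf m']$ be the probability that $\sigma$, at $o_i$ in mode $\mathsf m$, plays $a$ and moves to mode $\mathsf m'$, given that Minimizer plays $b$. The matrix $X$ for passing from $o_i$ to $o_{i+1}$ satisfies
$$X=(1-y)O_{00}+yO_{11}+yO_{01}T'(r/y)+(1-y)O_{10}T(ry)X.\tag{4}$$
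Let $\tilde X(y)$ solve (4) with $T_0$ and $T_0'$ in place of $T(ry)$ and $T'(r/y)$. It describes the same passage with modified traps, so it is substochastic. It is also rational in $y$, and hence $\tilde X(y)=X_0+yX_1+O(y^2)$.

Put $N(y)=(I-(1-y)O_{10}T_0)^{-1}$. This matrix is nonnegative with row sums at most $1/y$, so $yN(y)$ converges to some $N_0$. Moreover, $(1-y)N(y)O_{00}\le\tilde X(y)$, and $O_{01}$ has the same row sums as $O_{00}$. Thus $N(y)O_{01}$ is bounded and converges to some $N_1$.

Subtracting the equation for $\tilde X$ from (4) gives
$$X-\tilde X=y\,N(y)O_{01}\big(T'(r/y)-T_0'\big)+(1-y)\,N(y)O_{10}\big(T(ry)-T_0\big)X.$$
Both terms are $O(r)$. Hence $X\to X_0$, and
$$X=X_0+yX_1+r\,\big(N_1T_1'+N_0O_{10}T_1X_0\big)+o(r).$$
So $X$ is regular.

*Rounds.* The matrix $P$ of one round is the product of the $K$ passage matrices and the matrix of the haven. Thus $P$ is regular, and so is $C=I-(1-cr)P$. If $\iota$ is the initial distribution of modes, then
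$$\mathbb P_{\sigma,\pi_{j,r}}(E_\ell)=\sum_{n\ge0}cr(1-cr)^n\,\iota P^n\mathbf 1=c\,\iota\,(rC^{-1})\mathbf 1.$$
The entries of $rC^{-1}$ lie in $[0,1/c]$. By Lemma 15 in the appendix, $rC^{-1}$ has a limit that does not depend on $j$. ∎

**Lemma 5.** *There is $j\in\{0,\dots,K\}$ with $p_j\le\frac1{K+1}+3Kc$.*

*Proof.* Work under $\pi_{0,r}$ with $r$ small. Call a visit to a trap *spoiled* if it ends in capture or in a marked exit. Against $\mathrm{hide}_u$, each stage spoils the visit with at least $u$ times the probability of an unmarked exit, by Lemma 2(2). So a visit is spoiled with probability at least $u/2$.

Consider one visit to $o_i$. After action $0$, a spoiled visit to $t_i'$ follows with probability at least $y\cdot r/(2y)=r/2$. After action $1$, the play moves directly to $o_{i+1}$ with probability $y$, while a spoiled visit to $t_i$ follows with probability at least $(1-y)ry/2\ge ry/4$.

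Let $q$ be the probability, from a given mode, of passing from $o_i$ to $o_{i+1}$ with no spoiled visit. Summing the above bounds over the visits to $o_i$ before the first spoiled visit gives $1-q\ge rq/4$. That is, $q\le(1+r/4)^{-1}$.

Now let $\ell<\ell'$ and $i=\ell'$. The trap $t_i$ is $\ell'$-slow and $t_i'$ is $\ell$-slow. On $E_\ell\cap E_{\ell'}$, no visit to either trap is spoiled before the alarm. Hence
$$\mathbb P(E_\ell\cap E_{\ell'})\le\sum_{n\ge0}cr\,(1+r/4)^{-n}\le5c.$$
Bonferroni's inequality and Lemma 4 give $\sum_\ell p_\ell\le1+5c\binom{K+1}2$, which implies the claim. ∎

*Proof of Theorem 3, item 2.* Take $j$ from Lemma 5. Given a small $\lambda$, define $r$ by $\lambda=r^{k+2\zeta}$, and let Minimizer play $\pi_{j,r}$.

Let $\tau$ be a random stage, independent of the play, with $\mathbb P(\tau=t)\le\lambda$ for all $t$ and $\mathbb E\tau\le1/\lambda$. We bound $\mathbb P(s_\tau\in\{h,\mathrm{win}\})$. This probability is $\gamma_\lambda$ if $\tau$ is geometric, and it is $\bar\gamma_n$ if $\lambda=1/n$ and $\tau$ is uniform on $\{0,\dots,n-1\}$.

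If $s_\tau\in\{h,\mathrm{win}\}$, then $E_j$ or one of the following three events occurs. An alarm that never rings is regarded as ringing at time $\infty$.

(a) *The play reaches $\mathrm{win}$ before the alarm.* The expected number of rounds before the alarm is at most $1/(cr)$. By Lemma 2(1), this event has probability at most $w/(cr)=r^{\zeta/k}/c$.

(b) *Stage $\tau$ precedes the alarm and $s_\tau=h$.* By Lemma 2(1), this has probability at most $2\lambda w^{1-k}/(cr)\le2r^\zeta/c$.

(c) *An exit from a $j$-slow trap is marked before stage $\tau$.* A stage in a trap of order $n$ with parameter $u$ produces a mark with probability at most $u^n$. For $j$-slow traps this is at most $r^{k+3\zeta}$, by (3). So the event has probability at most $r^{k+3\zeta}/\lambda=r^\zeta$.

All three bounds tend to $0$. Thus both upper limits in item 2 are at most $p_j\le\frac1{K+1}+3Kc$. Since $c$ was arbitrary, the result follows. ∎

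**Remark.** No single game of value $1$ gives the bound $0$. For each $\lambda$ and $\pi\in\Pi$, some pure stationary strategy is a best reply. Drawing a pure stationary strategy uniformly at the start therefore secures a fixed positive fraction of $v_\lambda$.

## 5 A Finite Set of Replies

Both upper bounds search through finitely many perturbations of one stationary strategy. Perturbing a limit of discounted optimal strategies is a standard device; see, e.g., Vrieze and Thuijsman (1989).

Fix a game. For $\mu>0$ let $w_\mu=v_{\mu/(1+\mu)}$ and
$$H_\mu(s,a,b)=\mu\big(g(s,a,b)-w_\mu(s)\big)+\sum_{s'}p(s'\mid s,a,b)\,w_\mu(s')-w_\mu(s).$$
By Shapley's equation, an optimal stationary strategy $x$ for the discount rate $\mu/(1+\mu)$ satisfies $H_\mu(s,x_s,b)\ge0$ for all $s,b$. The discounted value and a selection of optimal stationary strategies have Puiseux expansions at $0$. We use this result in the following form.

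**Theorem 6** (Bewley and Kohlberg 1976). *There are $\theta,\mu_0\in(0,1]$ and a stationary Maximizer strategy $x^0$ such that, for all $0<\mu\le\mu_0$, we have $\|w_\mu-v\|_\infty\le\mu^\theta$, and some stationary strategy $x^\mu\ge(1-\mu^\theta)x^0$ satisfies $H_\mu(s,x^\mu_s,b)\ge0$ for all $s,b$.*

Let $F$ be the set of pure stationary Maximizer strategies. For $f\in F$ put $x^{f,\delta}=(1-\delta)x^0+\delta f$.

**Lemma 7.** *For all $\pi\in\Pi$ and $\mu\le\mu_0$ there is $f\in F$ such that $H_\mu(s,x^{f,\delta}_s,\pi_s)\ge0$ for all $s$ and all $\delta\in[\mu^\theta,1]$.*

*Proof.* Let $f(s)$ maximize $H_\mu(s,\cdot,\pi_s)$. We can write $x^\mu=(1-\delta)x^0+\delta z$ for a stationary strategy $z$. Replacing $z$ by $f$ does not decrease $H_\mu(s,\cdot,\pi_s)$. ∎

Fix $\eta\in(0,1)$, to be chosen small later. For $s'$ drawn from $p(\cdot\mid s,a,b)$, let
$$d(s,a,b)=\mathbb E\,v(s')-v(s),\qquad \rho(s,a,b)=\mathbb P\big(v(s')\ne v(s)\big).$$
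Let $\kappa$ be the least positive number among $1$ and all $|v(s)-v(s')|$, $\rho(s,a,b)$ and $\rho(s,x^0_s,b)$. Define
$$\beta=\eta\kappa^2/3,\qquad e=d+\beta\rho,\qquad \Phi=v+\eta v^2.$$
Then $e\ge-1$, $|e|\le2\rho$ and $v\le\Phi\le v+\eta\le2$. Letting $\mu\to0$ in Theorem 6 gives
$$e(s,x^0_s,b)\ge d(s,x^0_s,b)\ge0\qquad\text{for all }s,b.\tag{5}$$

**Lemma 8.** *Let $s$ be a state and $s'$ a random state with $\mathbb E\,v(s')-v(s)+\beta\,\mathbb P(v(s')\ne v(s))\ge D$. Then $\mathbb E\,\Phi(s')-\Phi(s)\ge D^+-3D^-$.*

*Proof.* Put $\Delta=v(s')-v(s)$ and $c=1+2\eta v(s)\in[1,3]$. Then
$$\mathbb E\,\Phi(s')-\Phi(s)=c\,\mathbb E\Delta+\eta\,\mathbb E\Delta^2\ge c\,\big(\mathbb E\Delta+\beta\,\mathbb P(\Delta\ne0)\big)\ge cD.\qquad∎$$

Our strategies run *tests* that average the first $N$ terms of an i.i.d. sequence with values in a fixed finite subset of $[-2,2]$. This takes finite memory. A test need not be completed. By Chebyshev's inequality, the probability that it is completed and misses the mean by $c$ or more is at most $4/(Nc^2)$.

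## 6 Finite Memory Suffices for Pointwise Optimality

**Theorem 9.** *For every game and every $\varepsilon>0$, Maximizer has a pointwise $\varepsilon$-optimal finite-memory strategy.*

In this section let $J=\sum_s|B(s)|$, $\delta=\eta/J$ and $x^f=x^{f,\delta}$.

**Lemma 10.** *For every $\pi\in\Pi$ there is $f\in F$ such that*

1. *$d(s,f(s),\pi_s)\ge0$ for all $s$;*
2. *on each recurrent class of the Markov chain induced by $(x^f,\pi)$, the function $v$ is constant and the long-run average payoff is at least this constant.*

*Proof.* Choose $f$ that satisfies Lemma 7 along a sequence $\mu\to0$. Applying that lemma with $1$ in place of $\delta$ and passing to the limit gives item 1. Together with (5), this makes $v$ subharmonic for the chain, and hence constant on each recurrent class. Averaging $H_\mu(s,x^f_s,\pi_s)\ge0$ over the invariant distribution of a class shows that its average payoff is at least the average of $w_\mu$. Now let $\mu\to0$. ∎

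We first treat the case where Maximizer knows the support of Minimizer's strategy.

**Lemma 11.** *Let $\xi>0$ and let $C=(C_s)_s$ be nonempty sets $C_s\subseteq B(s)$. There is a finite-memory strategy $\sigma_C$ whose mixed action $x_t$ always has the form $x^0_{s_t}$ or $x^f_{s_t}$, with the following property. For every initial state and every $\pi\in\Pi$ with supports $C$, there is a stopping time $\nu$ such that*

1. *$\mathbb P(\nu<\infty)\le\xi$;*
2. *$e(s_t,x_t,\pi_{s_t})\ge0$ for all $t<\nu$;*
3. *almost surely on $\{\nu=\infty\}$, we have $\liminf_n\frac1n\sum_{t<n}g_t\ge\limsup_tv(s_t)-2\eta$.*

*Proof.* The strategy has three components.

*Safety tests.* Call $b$ *relevant* for $(s,a)$ if $\rho(s,a,b)>0$. If no action in $C_s$ is relevant, then $(s,a)$ is *approved* from the start. Otherwise Maximizer averages $e(s,a,b)$ over the first $N$ relevant actions $b$ that Minimizer plays at $s$. He need not play $a$ to do so. He approves $(s,a)$ if the average is at least $\beta\kappa/2$, and *rejects* it otherwise.

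The test *errs* if it approves although $e(s,a,\pi_s)<0$, or rejects although $d(s,a,\pi_s)\ge0$. Since $d=e=0$ on irrelevant actions, the samples have negative mean in the first case and mean at least $\beta\kappa$ in the second.

*Search.* Maximizer goes through $F$ in a fixed order. While $f$ is current, he plays $x^f_s$ at $s$ if $(s,f(s))$ is approved, and $x^0_s$ otherwise. He drops $f$ as soon as some $(s,f(s))$ is rejected. If $F$ is exhausted, he plays $x^0$.

*Payoff tests.* The recurrent classes of $(x^f,\pi)$ are determined by $f$ and $C$. Suppose that the play is in such a class $Y$ and that $(s,f(s))$ is approved for all $s\in Y$. Maximizer then uses Lemma 16 to draw $N$ independent samples whose mean is the long-run average payoff $\bar g$ of $Y$. If their average is at least $\max_Yv-\eta$, he keeps $f$ forever. Otherwise he drops it.

This test *errs* if it keeps $f$ although $\bar g<\max_Yv-2\eta$, or drops $f$ although $\bar g\ge\max_Yv$.

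Let $\nu$ be the first stage after an error. There are at most $\sum_s|A(s)|+|F|$ tests, so item 1 holds for a large $N$ that does not depend on $\pi$. Item 2 follows from (5) and the definition of an error.

Towards item 3, suppose that no error occurs. The strategy of Lemma 10 is then never dropped, so some $f$ stays current forever. Almost surely, all safety tests are completed at the states visited infinitely often, and so $(s,f(s))$ is approved at these states. By the conditional Borel–Cantelli lemma, these states almost surely form a closed set of the chain $(x^f,\pi)$. This set contains a recurrent class. Hence a payoff test is started and completed in some class $Y$, and it keeps $f$. From then on the play stays in $Y$, and its average payoff converges to $\bar g\ge\max_Yv-2\eta$. ∎

*Proof of Theorem 9.* Maximizer remembers, for each state $s$, the set $C_s$ of actions that Minimizer has played there. Each time she plays a new action, he starts a new *phase*. There are at most $J+1$ phases. In each phase he plays $\sigma_C$ afresh with $\xi=\eta/(J+1)$, where every empty $C_s$ is replaced by a fixed singleton.

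Fix $\pi\in\Pi$. Let $\pi^C_s$ be $\pi_s$ conditioned on $C_s$, or the fixed action if $C_s$ is empty. Up to the stage of the next new action, a phase is distributed as a play of $\sigma_C$ against $\pi^C$ that is cut off with probability $1-\pi_s(C_s)$ at each visit to $s$. So Lemma 11 applies to each phase. Let $\nu$ be the first stage after an error in any phase. Then $\mathbb P(\nu<\infty)\le\eta$.

Consider a stage before $\nu$. Given that Minimizer's action is not new, the expected increase of $\Phi$ is nonnegative, by Lemmas 8 and 11. Given that it is new, the expected increase is at least $-3\delta$, by Lemma 8 and (5). Hence $\mathbb E\,\Phi(s_{t\wedge\nu})\ge\Phi(s_0)-3\delta J\ge v(s_0)-3\eta$, and therefore
$$\mathbb E\big[v(s_t)\mathbf 1_{\nu=\infty}\big]\ge v(s_0)-6\eta\qquad\text{for all }t.$$
Apply Lemma 11(3) to the last phase and use the reverse Fatou lemma. This gives $\gamma_\infty\ge v(s_0)-8\eta$. Take $\eta\le\varepsilon/8$. ∎

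## 7 A Step Counter plus Finite Memory Suffices for Uniform Optimality

**Theorem 12.** *For every game and every $\varepsilon>0$, Maximizer has a uniformly $\varepsilon$-optimal strategy that uses a step counter plus finite memory.*

The strategy works in epochs. In each epoch it looks for a mixture of replies that is good for two discount rates at once. The smaller rate prevents a loss of value, and the larger rate forces good payoffs within the epoch.

### Epochs and Blocks

Fix an integer $R$ with $(R-1)\theta\ge7$. The epochs are numbered $k=k_0,k_0+1,\dots$, and epoch $k$ uses the parameters
$$Z=2^k,\quad \mu_\pm=Z^{-R\pm1},\quad L=Z^{R-5},\quad \omega=Z^{-3},\quad \delta=Z^{-7},\quad G=\lceil2^{(1-\eta/2)k}\rceil.$$
Note that $\delta\ge\mu_+^\theta$. We take $k_0$ so large that, for all $k\ge k_0$,
$$\mu_+\le\mu_0,\quad 2\delta\le\omega\le(1-\delta)\beta\kappa-\delta,\quad \mu_+L\le\frac{\beta\omega}8,\quad 3\delta\le\frac{\eta\mu_-L}4,\quad kG\le Z.\tag{6}$$
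Epoch $k$ consists of $G$ *groups* of $k$ *windows*. Each window consists of $\lceil Z^5/(kG)\rceil$ *blocks* of $L$ stages. So the length $T_k$ of the epoch lies in $[Z^R,2Z^R]$.

Call an action $b$ *neutral* at $s$ if $\rho(s,x^0_s,b)=0$. An *$f$-block* starts out *active*. While it is active, Maximizer plays $x^{f,\delta}$ and, after each stage, may record a *signal*. Write $e_t=e(s_t,x^{f,\delta}_{s_t},b_t)$.

- If $b_t$ is neutral, then $|e_t|\le2\delta\le\omega$. With probability $|e_t|/\omega$ he records the signal $\operatorname{sign}(e_t)$.
- If $b_t$ is not neutral, then $e_t\ge\omega$ by (5) and (6). He records the signal $+1$.

After a signal or a change of $v$, the block ceases to be active, and he plays $x^0$ until its end.

A *candidate* is a distribution $q$ on $F$ whose probabilities are multiples of $1/\lceil8|F|/\eta\rceil$. The set $\mathcal Q$ of candidates is finite and does not depend on $k$. A *$q$-block* draws $f$ from $q$ and plays an $f$-block.

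Fix $\pi\in\Pi$. For a block that starts at $s$, count a missing signal as $0$ and put
$$U=\mathbb E\sum_{t\text{ in block}}\big(g_t-v(s)\big),\qquad D=\omega\,\mathbb E[\text{signal}],\qquad \Gamma=\omega\,\mathbb P(\text{a signal is recorded}).$$
These quantities are linear in $q$, and they satisfy $|U|\le L$ and $|D|\le\Gamma$.

**Lemma 13.** *Fix an epoch and a state $s$.*

1. *Every $q$-block from $s$ increases $\Phi$ in expectation by at least $D^+-3D^-$.*
2. *Some candidate $q^*_s$ satisfies $D+\mu(U+\eta L)\ge\frac\beta4(\Gamma+\mu L)$ for both $\mu\in\{\mu_-,\mu_+\}$.*

*Proof.* Towards item 1, let $s'$ be the state after the last active stage. Only this last stage can change $v$ during the active part. Hence
$$\mathbb E\,v(s')-v(s)+\beta\,\mathbb P\big(v(s')\neq v(s)\big)=\mathbb E\sum_{t\text{ active}}e_t\ge D,$$
and Lemma 8 applies. By (5) and Lemma 8, the remaining stages do not decrease $\Phi$ in expectation.

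Towards item 2, consider an $f$-block. The active stages with a neutral action form an initial segment of the block. Let $\hat U$, $\hat d$ and $\hat\rho$ be the expected sums of $g_t-v(s)$, $d$ and $\rho$ over this segment. Let $\chi$ be the probability that an active stage has a non-neutral action. Then
$$D=\hat d+\beta\hat\rho+\omega\chi,\qquad \Gamma\le2\hat\rho+\omega\chi,\qquad U\ge\hat U-L\,(\Gamma/\omega+\hat\rho).\tag{7}$$
The last inequality holds because the segment is the whole block unless there is a signal or a change of $v$.

Let $\pi'$ be $\pi$ conditioned on neutral actions, and arbitrary at states where these have probability $0$. Given $\mu\in[\mu_-,\mu_+]$, take $f$ from Lemma 7 for $\pi'$. Given the past and given that stage $t$ belongs to the segment, $b_t$ has law $\pi'_{s_t}$. Therefore
$$\mathbb E\sum_{t\text{ in segment}}\Big(\mu\big(g_t-w_\mu(s_t)\big)+w_\mu(s_{t+1})-w_\mu(s_t)\Big)\ge0.$$
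The differences telescope, $v(s_t)=v(s)$ on the segment, and $\|w_\mu-v\|_\infty\le\delta$. So $\mu\hat U+\hat d\ge-2\delta-\mu L\delta\ge-3\delta$. With (6) and (7) we obtain
$$D+\mu U\ \ge\ -3\delta+\tfrac{7\beta}8\hat\rho+\omega\chi-\tfrac\beta8\Gamma\ \ge\ -3\delta+\tfrac\beta4\Gamma .$$

Put $D'=D-\frac\beta4\Gamma$. We have shown that for every $\mu\in[\mu_-,\mu_+]$ some $f$ satisfies $D'+\mu U\ge-3\delta$. By the minimax theorem, one distribution on $F$ satisfies this inequality for both $\mu_-$ and $\mu_+$.

Round its probabilities down to the grid, and give the remaining mass to an $f$ with the largest $D'$. This does not decrease $D'$, and it changes $U$ by at most $\eta L/4$. By (6), the resulting candidate satisfies $D'+\mu U\ge-\eta\mu L/2$ for both rates. Item 2 follows because $\beta\le\eta$. ∎

Call a candidate *sound* at $s$ in a given epoch if $D+\mu(U+\eta L)\ge0$ for both $\mu\in\{\mu_-,\mu_+\}$.

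### Testing Candidates

To test $q$ at $s$ for the rate $\mu$, Maximizer plays $q$-blocks from $s$ and tosses a fair coin for each of them.

- On heads, the *score* of the block is its signal, if there is one.
- On tails, with probability $\mu L/\omega$, the score is $g_t-v(s)+\eta$ for a uniformly random stage $t$ of the block.

In all other cases there is no score. Thus
$$\mathbb P(\text{there is a score})=\frac{\Gamma+\mu L}{2\omega},\qquad \mathbb E[\text{score}\mid\text{there is a score}]=\frac{D+\mu(U+\eta L)}{\Gamma+\mu L}.\tag{8}$$
He collects $N$ scores for $\mu_-$ and then $N$ scores for $\mu_+$. The candidate *passes* if both averages are at least $\beta/8$, and *fails* otherwise.

Fix $\xi\in(0,\eta]$ with $1+\xi<2^{\eta/2}$. Since $\pi$ is stationary, the scores for each rate are i.i.d. By (8) and Lemma 13(2), we can choose $N$, independently of $k$ and $\pi$, such that an unsound candidate passes with probability at most $\xi$, and $q_s^*$ fails with probability at most $\xi$.

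A constant error probability in each of infinitely many epochs would be fatal. We therefore use the step counter to amplify the tests. The method is a variant of the run tests of Cover (1969), and a related sampling device appears in Hansen, Ibsen-Jensen and Neyman (2023).

**Definition 4** (The strategy $\sigma$). At the start of an epoch, no candidate is *adopted* at any state. A block that starts at $s$ is played as follows.

- (P1) If a candidate $q$ has been adopted at $s$, play a $q$-block.
- (P2) Otherwise, use the block to test the candidates at $s$, one after another. The tests restart in every window.
- (P3) If nothing is adopted at $s$ and all tests at $s$ have been completed in this window, the block is *idle*: play $x^0$.

There is one *flag* for each pair $(s,q)$. It is updated as follows.

- (U1) At the start of a group, all flags are raised.
- (U2) At the end of a window, the flag of $(s,q)$ is lowered with probability $1/2$, unless $q$ passed at $s$ in this window.
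- (U3) At the end of a group, each state $s$ without an adopted candidate adopts the first $q$ whose flag is still raised, if there is one.

This strategy stores the flags, the adopted candidates, the progress of the tests and a bounded amount of data about the current block. The schedule and all probabilities that depend on $k$ are read from the step counter. So the number of modes is finite.

Put $c_0=2N|S||\mathcal Q|$. This bounds the number of scores in one window.

**Lemma 14.** *If $k_0$ is large enough, then the following hold for every $\pi\in\Pi$.*

1. *With probability at least $1-\eta$, no unsound candidate is ever adopted.*
2. *The test blocks of epoch $k$ have expected total length at most $2c_0Z^{R-1}$, and the expected sum of $\Gamma$ over them is at most $2c_0Z^{-2}$.*
3. *The idle blocks of epoch $k$ have expected total length at most $3\eta|S|T_k$.*

*Proof.* Given the past, the flag of an unsound pair survives a window with probability at most $(1+\xi)/2$. So an unsound candidate is adopted in epoch $k$ with probability at most $|S||\mathcal Q|\,G\,((1+\xi)/2)^k$. This decreases geometrically in $k$, which gives item 1.

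By (8), the expected sum of $\Gamma+\mu_-L$ over the test blocks of one window is at most $2\omega c_0$. An epoch has at most $Z$ windows, which gives item 2.

Towards item 3, fix $s$. If a window contains an idle block from $s$, then $q_s^*$ has passed or failed in this window. We count three kinds of windows.

- The expected fraction of windows in which $q_s^*$ fails is at most $\xi\le\eta$.
- The passes in groups with fewer than $\eta k$ passes of $q^*_s$ occupy at most a fraction $\eta$ of all windows.
- In a group with at least $\eta k$ passes, the flag of $(s,q_s^*)$ survives with probability at least $2^{-(1-\eta)k}$, because the coins in (U2) do not affect the play within the group. Survival ends all testing at $s$ for the epoch. So the expected number of such groups is at most $2^{(1-\eta)k}\le2^{-\eta k/2}G$, which is at most $\eta G$ for large $k_0$.

Summing over $s$ gives item 3. ∎

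*Proof of Theorem 12.* Fix $\pi\in\Pi$ and an initial state $s_0$. Number the blocks $i=0,1,\dots$. Let block $i$ have start state $z_i$, length $L_i$ and quantities $U_i,D_i,\Gamma_i$, taken conditionally on the past. For idle blocks put $D_i=0$; by (5) and Lemma 8, the bound of Lemma 13(1) holds for them too. Let $\nu$ be the index of the first block after an unsound adoption. Then $\mathbb P(\nu<\infty)\le\eta$.

First we bound the loss of value. A block $i<\nu$ of type (P1) has $D_i^-\le2\mu_-L$, by soundness for $\mu_-$. A test block has $D_i^-\le\Gamma_i$. By Lemma 14(2), for large $k_0$,
$$\mathbb E\sum_{i<\nu}D_i^-\le\sum_{k\ge k_0}\big(4\cdot2^{-k}+2c_0\,4^{-k}\big)\le\eta.$$
Lemma 13(1) gives $\mathbb E\,\Phi(z_{i\wedge\nu})\ge\Phi(s_0)+\mathbb E\sum_{i'<i\wedge\nu}D_{i'}^+-3\eta$. Since $v\le\Phi\le v+\eta\le2$, it follows that
$$\mathbb E\big[v(z_i)\mathbf 1_{i<\nu}\big]\ge v(s_0)-6\eta\quad\text{for all }i,\qquad \mathbb E\sum_{i<\nu}D_i^+\le5.\tag{9}$$

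Next we bound the payoffs. The conditional expected payoff of block $i$ is $L_iv(z_i)+U_i$. A block $i<\nu$ of type (P1) has $U_i\ge-\eta L_i-D_i^+/\mu_+$, by soundness for $\mu_+$. Test blocks and idle blocks have $U_i\ge-L_i$.

Let the horizon $n$ end in an epoch $k>k_0$, and let $Z=2^k$. Payoffs are nonnegative, so we may discard an incomplete last block and all blocks from $\nu$ on. Up to epoch $k$ we have $1/\mu_+\le Z^{R-1}$, and these epochs have total length at most $4Z^R$. By (9) and Lemma 14,
$$n\bar\gamma_n\ \ge\ n\big(v(s_0)-7\eta\big)-Z^{R-5}-(5+4c_0)Z^{R-1}-12\eta|S|Z^R.$$
Finally, $n\ge T_{k-1}\ge2^{-R}Z^R$. Hence
$$\bar\gamma_n\ \ge\ v(s_0)-\big(7+12|S|2^R\big)\eta-\frac{2^R(6+4c_0)}{Z}.$$
The constant $R$ depends only on the game. Choose $\eta$ so that the second term is at most $\varepsilon/2$. The last term tends to $0$ as $n\to\infty$, independently of $\pi$ and $s_0$. ∎

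## 8 Conclusion and Outlook

The three questions from Section 1 have the following answers.

**Q1.** No. Proposition 1 does not extend to general games, whatever the number of modes. Finite-memory strategies can lose almost the entire value (Theorem 3).

**Q2.** Yes. One finite-memory strategy obtains $v-\varepsilon$ in the limit against every stationary opponent (Theorem 9). By Theorem 3, the time it needs cannot in general be bounded independently of the opponent.

**Q3.** Yes. A step counter plus finite memory suffices for uniform, and hence Blackwell, $\varepsilon$-optimality against stationary opponents (Theorem 12).

The number of modes in both upper bounds depends on the game and on $\varepsilon$. We do not know whether the dependence on $\varepsilon$ is necessary. Both strategies also use the observation of Minimizer's actions. The lower bound applies all the more to policies that see only states, as is usual in robust Markov decision processes, but the upper bounds do not cover that model.

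## Appendix A Technical Lemmas

The first lemma is related to the reduction process for singularly perturbed Markov chains (Delebecque 1983). We need only the uniqueness of the limit, which has a direct proof.

**Lemma 15.** *Let $C_0,C_1,C_2$ be real square matrices of equal size. Call a family of invertible matrices $C(r)$ admissible if $rC(r)^{-1}$ is bounded as $r\to0$ and*
$$C(r)=C_0+yC_1+rC_2+o(r),\qquad y=r^\alpha,$$
*for some $\alpha\in(\frac12,1)$. Then $rC(r)^{-1}$ converges for every admissible family, and all admissible families have the same limit.*

*Proof.* Take two admissible families $C(r)$ and $C'(r)$, possibly equal, with parameters $y$ and $y'$. Put $W(r)=rC(r)^{-1}$ and $W'(r)=rC'(r)^{-1}$. Let $W$ and $W'$ be limit points of these. It suffices to show that $W=W'$.

From $W'(r)C'(r)=rI$ we get $W'C_0=0$. For $z\in\ker C_0$, the same identity gives $y'W'(r)C_1z=O(r)$. Since $r=o(y')$, we obtain $W'C_1z=0$.

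From $C(r)W(r)=rI$ we get $C_0W(r)=O(y)$. So every column of $W(r)$ is within $O(y)$ of $\ker C_0$, and thus $W'C_1W(r)=O(y)$.

Now multiply $C(r)W(r)=rI$ on the left by $W'$. This gives
$$O(y^2)+r\,W'C_2W(r)+o(r)=rW'.$$
Since $y^2=o(r)$, it follows that $W'C_2W=W'$. The same argument for the transposed families, with their roles exchanged, gives $W'C_2W=W$. ∎

The second lemma uses the Markov chain tree theorem (see Anantharam and Tsoucas 1989). For an irreducible chain on a finite set $Y$, the invariant probability of $s$ is proportional to the total weight of the spanning trees directed towards $s$. The weight of a tree is the product of its transition probabilities. The use of this formula to sample from an unknown chain goes back to Lovász and Winkler (1995).

**Lemma 16.** *Suppose that both players play stationary strategies and the play is in a known recurrent class $Y$. Without knowing the transition probabilities, a finite-memory observer can produce i.i.d. stage payoffs whose mean is the long-run average payoff of $Y$. Each sample is almost surely produced in finite time.*

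*Proof.* Choose a root $s\in Y$ uniformly. For each $s'\in Y\setminus\{s\}$ in a fixed order, wait for the next stage at $s'$ and record its successor. If the recorded edges form a tree directed towards $s$, wait for the next stage at $s$ and output its payoff. Otherwise start again.

By the strong Markov property, the records are independent and follow the transition probabilities. So each attempt succeeds with the same positive probability. By the tree theorem, the root of a successful attempt has the invariant distribution. ∎
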